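\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{Comparison}{Comparison theorem}
\newtheorem*{Hopf}{Hopf's theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bs}{\backslash}

\title[The volume formula for Clifford--Klein forms]{A short proof of the volume formula for compact Clifford--Klein forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tholozan showed that the volume of a compact quotient $\Gamma\bs G/H$ of a reductive homogeneous space is the value, on a generator of the top homology of $\Gamma$, of an invariant form on the symmetric space of $G$. We prove this formula from the long exact homology sequence, the comparison theorem for resolutions and Stokes' formula. No spectral sequence is used, and no homology class has to be realized by a manifold.

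We also give a direct proof of his theorem on pseudo-Riemannian hyperbolic spaces. If $M$ is a compact quotient of $\Hyp^{p,q}$, $p,q\geq 1$, by a torsion-free subgroup of $\SO_0(p,q+1)$, then $i^p\,\Vol(M)$ is an integer multiple of the volume of the sphere $\Sph^{p+q}$. This gives at once non-existence for odd $p$ and rationality of the volume for even $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Every Riemannian symmetric space has compact quotients, by a theorem of Borel \cite{Borel}, and in many cases the Chern--Gauss--Bonnet formula computes their volume. Homogeneous spaces $G/H$ with non-compact isotropy, studied since the work of Kulkarni \cite{Kulkarni} and Kobayashi \cite{Kobayashi}, behave differently. A discrete subgroup $\Gamma$ of $G$ need not act properly discontinuously on $G/H$. When it does and $\Gamma\bs G/H$ is compact, this quotient is called a \emph{compact Clifford--Klein form}. One would like to know when such forms exist, and which volumes they can have.

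Tholozan \cite{Tholozan} made progress on both questions by means of a single formula for the volume. Our purpose is to give simpler proofs of that formula and of its leading application. The application concerns the space
\[\Hyp^{p,q}=\SO_0(p,q+1)/\SO_0(p,q)~,\]
with its metric of signature $(p,q)$ and curvature $-1$. We prove it in the following form, which contains \cite[Theorem 1]{Tholozan}.

\begin{MainThm}\label{t:SpaceForms}
Let $p,q\geq 1$. If a torsion-free discrete subgroup $\Gamma$ of $\SO_0(p,q+1)$ acts properly discontinuously and cocompactly on $\Hyp^{p,q}$, then
\[i^p\,\Vol(\Gamma\bs\Hyp^{p,q})\ \in\ \Z\cdot\Vol(\Sph^{p+q})~,\]
where $i=\sqrt{-1}$ and $\Sph^{p+q}$ is the unit sphere. Consequently, even when torsion is allowed:
\begin{itemize}
\item for odd $p$, there is no compact Clifford--Klein form of $\Hyp^{p,q}$;
\item for even $p$, all of them have volume in $\mathbb{Q}\cdot\Vol(\Sph^{p+q})$.
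\end{itemize}
\end{MainThm}

\subsection*{The volume formula}

The main theorem of Tholozan's paper is \cite[Theorem 2]{Tholozan}. We state it, as in the body of that paper, for any homogeneous space with an invariant volume form. This covers the reductive case, where $G$ and $H$ are unimodular.

\begin{MainThm}[Tholozan]\label{t:Volume}
Let $G$ be a connected Lie group and $H$ a closed connected subgroup such that $G/H$ carries a $G$-invariant volume form. Choose maximal compact subgroups $L$ of $H$ and $K$ of $G$ with $L\subset K$, and put $p=\dim G/H-\dim K/L$. There is a closed $G$-invariant $p$-form $\omega_{G,H}$ on $G/K$ with the following property. For every torsion-free discrete subgroup $\Gamma$ of $G$ acting properly discontinuously and cocompactly on $G/H$:
\begin{itemize}
\item[(a)] $\Gamma$ has homological dimension $p$, and $\HH_p(\Gamma,\Z)\simeq\Z$;
\item[(b)] if $[\Gamma]$ is a generator of $\HH_p(\Gamma,\Z)=\HH_p(\Gamma\bs G/K,\Z)$, then
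\[\Vol(\Gamma\bs G/H)=\left|\int_{[\Gamma]}\omega_{G,H}\right|~.\]
\end{itemize}
\end{MainThm}

In particular, there is no such $\Gamma$ when $\omega_{G,H}=0$.

The original proof studies the bundle $\Gamma\bs G/L\to\Gamma\bs G/K$ through its Leray--Serre spectral sequence. It then represents a multiple of $[\Gamma]$ by a manifold, using Thom's theorem, and compares the spectral sequence with that of the pulled-back bundle in order to apply Fubini's theorem.

Our proof rests on one observation. Since $G/H$ has no homology above the degree $q=\dim K/L$, its chains of degree at least $q$ form a free resolution of a $\Gamma$-module $W$. The homology of $W$ is therefore that of $\Gamma\bs G/H$, shifted by $q$. Moreover, $W$ contains a copy of $\Z$ whose quotient embeds in a free module. Part (a) follows because the top homology of a group is a left exact functor, and part (b) because maps of resolutions are unique up to homotopy.

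\subsection*{Organization of the paper}

Part (a) of Theorem \ref{t:Volume} is proved in Section \ref{s:Homology} and part (b) in Section \ref{s:Integration}. Section \ref{s:Quadric} proves Theorem \ref{t:SpaceForms}, using only part (a). Section \ref{s:Earlier} compares these arguments with earlier ones and gives the sources of the ideas.

\section{The chains of $G/H$ are a resolution}\label{s:Homology}

We keep the notation of Theorem \ref{t:Volume} and set
\[X=G/H~,\qquad Y=G/K~,\qquad F=K/L~,\qquad M=\Gamma\bs X~,\]
with $q=\dim F$ and $n=\dim X=p+q$. The invariant volume form is denoted $\vol_X$. Being torsion-free, $\Gamma$ acts freely and properly on both $X$ and $Y$, and $M$ is a closed connected oriented $n$-manifold.

By the Cartan--Iwasawa--Malcev theorem \cite[Chapter XV]{Hochschild}, $K$ and $L$ are connected and $Y$ and $H/L$ are contractible. Thus $F$ is a closed connected manifold, on which we fix a $K$-invariant orientation. Consider the two bundles
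\[Y\ \xleftarrow{\ \pi\ }\ G/L\ \xrightarrow{\ \psi\ }\ X~.\]
The first has fiber $F$ and a contractible base, and the second has contractible fibers. Hence the natural map $F\to X$ is a homotopy equivalence. It is an embedding, since $K\cap H=L$ by maximality of $L$. For every abelian group $A$, we thus have
\begin{equation}\label{eq:HomologyX}
\HH_q(X,A)=[F]\otimes A\simeq A~,\qquad \HH_j(X,A)=0\quad\text{for }j>q~.
\end{equation}
The class $[F]$ is $G$-invariant because $G$ is connected.

If $p=0$, then $X=F$ is compact and $\Gamma$ is trivial, so Theorem \ref{t:Volume} holds with the constant function $\omega_{G,H}=\Vol(X)$. From now on we assume $p\geq1$.

We write $C_j(X)$ and $C_j(Y)$ for the groups of smooth singular chains with integer coefficients. They are free $\Z\Gamma$-modules. Recall from \cite[Chapter III]{Brown} that a $\Gamma$-module $V$ is \emph{acyclic} if $\HH_j(\Gamma,V)=0$ for all $j\geq1$. The tensor product over $\Z$ of a free $\Z\Gamma$-module with any $\Gamma$-module is acyclic, and the homology of any $\Gamma$-module is that of the coinvariants of any resolution by acyclic modules.

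For a $\Gamma$-module $A$, put $C_j(X,A)=C_j(X)\otimes A$, with the diagonal action, and
\[W_A=C_q(X,A)\,/\,\partial C_{q+1}(X,A)~.\]
By \eqref{eq:HomologyX}, we have two exact sequences of $\Gamma$-modules:
\begin{gather}
\cdots\longrightarrow C_{q+1}(X,A)\longrightarrow C_q(X,A)\longrightarrow W_A\longrightarrow 0~,\label{eq:Resolution}\\
0\longrightarrow A\xrightarrow{\ a\mapsto[F]\otimes a\ }W_A\xrightarrow{\ \partial\ }C_{q-1}(X,A)~.\label{eq:Inclusion}
\end{gather}
The first is a resolution by acyclic modules. The coinvariants of $C_\bullet(X,A)$ are the chains of $M$ with local coefficients in $A$, so
\begin{equation}\label{eq:Shift}
\HH_j(\Gamma,W_A)=\HH_{q+j}(M,A)\qquad\text{for }j\geq1~.
\end{equation}

\begin{prop}\label{p:TopHomology}
The homological dimension of $\Gamma$ is $p$, and the inclusion $\Z\to W_\Z$ induces an isomorphism
\[\HH_p(\Gamma,\Z)\ \xrightarrow{\ \sim\ }\ \HH_p(\Gamma,W_\Z)=\HH_n(M,\Z)\simeq\Z~.\]
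\end{prop}

\begin{proof}
Let $m$ be the homological dimension of $\Gamma$, that is, the largest integer such that $\HH_m(\Gamma,A)\neq0$ for some $A$. It is finite because the manifold $\Gamma\bs Y$ is a classifying space for $\Gamma$.

Let $j\geq\max(m,1)$. The functor $\HH_{j+1}(\Gamma,\cdot)$ is zero, so $\HH_j(\Gamma,\cdot)$ is left exact by the long exact sequence. Apply it to \eqref{eq:Inclusion}, whose last term is acyclic. We obtain an isomorphism
\[\HH_j(\Gamma,A)\ \xrightarrow{\ \sim\ }\ \HH_j(\Gamma,W_A)=\HH_{q+j}(M,A)~.\]
If $m>p$, we may take $j=m$. The right-hand side then vanishes for every $A$, since $q+m>\dim M$, and this contradicts the definition of $m$. Hence $m\leq p$, and we may take $j=p$ and $A=\Z$. This gives the stated isomorphism, which in turn shows that $m=p$.
\end{proof}

This proves part (a) of Theorem \ref{t:Volume}.

\section{Integration along the fibers is a map of resolutions}\label{s:Integration}

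The fibers of $\pi:G/L\to Y$ are the translates of $F$. They are closed and carry a $G$-invariant orientation. Pulling a form back by $\psi$ and integrating it along these fibers defines linear maps
\[I=\pi_*\psi^*:\ \Omega^{q+j}(X)\longrightarrow\Omega^j(Y)~,\qquad j\geq0~.\]
They commute with the action of $G$. With the convention that base variables are written before fiber variables, they also commute with $d$, by Stokes' formula in the fibers (see \cite[Chapter VII]{GHV}). For a $q$-form $\alpha$, the function $I(\alpha)$ takes the value $\int_{gF}\alpha$ at $gK$.

\begin{defi}
We set $\omega_{G,H}=I(\vol_X)$.
\end{defi}

This $p$-form is closed and $G$-invariant, and does not depend on $\Gamma$. Up to sign, it is the form introduced in \cite[Section 2]{Tholozan}.

We will use both halves of the following basic fact \cite[Lemma I.7.4]{Brown}.

\begin{Comparison}
Let $P_\bullet$ and $D_\bullet$ be chain complexes of $\Z\Gamma$-modules in degrees $\geq0$. Assume that each $P_j$ is free and that $D_\bullet$ is exact in positive degrees. Then every morphism $\HH_0(P_\bullet)\to\HH_0(D_\bullet)$ is induced by a $\Gamma$-equivariant chain map, which is unique up to $\Gamma$-equivariant chain homotopy.
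\end{Comparison}

Since $Y$ is contractible, $C_\bullet(Y)$ is a free resolution of $\Z$. By \eqref{eq:Resolution}, $C_{q+\bullet}(X)$ is a free resolution of $W_\Z$. So the inclusion $\Z\to W_\Z$ lifts to an equivariant chain map
\[\tau:C_\bullet(Y)\longrightarrow C_{q+\bullet}(X)~,\]
which sends each point of $Y$ to a cycle homologous to $F$. The map that $\tau$ induces on the $p$-th homology of the coinvariants is, by definition, the isomorphism of Proposition \ref{p:TopHomology}.

\begin{lem}\label{l:Integrals}
If $z\in C_p(Y)$ projects to a cycle of $\Gamma\bs Y$, then
\[\int_{\tau(z)}\vol_X=\int_z\omega_{G,H}~.\]
\end{lem}

\begin{proof}
For $j\geq0$, let $D_j$ be the algebraic dual of the vector space $\Omega^{q+j}(X)$, and let $\partial:D_{j+1}\to D_j$ be the transpose of $d$. The de Rham cohomology of $X$ vanishes above degree $q$, so $D_\bullet$ is exact in positive degrees. Its homology in degree $0$ is the dual of the space of closed $q$-forms.

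By Stokes' formula, we define two equivariant chain maps $u,v:C_\bullet(Y)\to D_\bullet$ by setting
\[u(c)(\alpha)=\int_{\tau(c)}\alpha~,\qquad v(c)(\alpha)=\int_c I(\alpha)~.\]
When $c$ is a point and $\alpha$ is a closed $q$-form, both integrals equal $\int_F\alpha$. Thus $u$ and $v$ agree on $\HH_0$, and the comparison theorem gives $u-v=\partial h+h\partial$ for some equivariant $h$. Therefore
\[\int_{\tau(z)}\vol_X-\int_z\omega_{G,H}=h(z)(d\,\vol_X)+h(\partial z)(\vol_X)~.\]
The first term on the right is zero. For the second, note that the additive map $c\mapsto h(c)(\vol_X)$ on $C_{p-1}(Y)$ is $\Gamma$-invariant. It thus factors through $C_{p-1}(\Gamma\bs Y)$, where $\partial z$ vanishes.
\end{proof}

To finish the proof of Theorem \ref{t:Volume}, choose $z\in C_p(Y)$ whose projection represents $[\Gamma]$. By Proposition \ref{p:TopHomology}, the projection of $\tau(z)$ represents a generator of $\HH_n(M,\Z)$. Hence, by Lemma \ref{l:Integrals},
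\[\Vol(M)=\left|\int_{\tau(z)}\vol_X\right|=\left|\int_{[\Gamma]}\omega_{G,H}\right|~.\]
This proves part (b). \qed

\section{Volumes of space forms are periods of the complex sphere}\label{s:Quadric}

We now take $G=\SO_0(p,q+1)$ and $H=\SO_0(p,q)$ with $p,q\geq1$. Then $F=\Sph^q$, so the letters $p$, $q$ and $n=p+q$ keep their meaning. Because $n>p$, Proposition \ref{p:TopHomology} gives
\begin{equation}\label{eq:Vanishing}
\HH_n(\Gamma,\Z)=0~.
\end{equation}
This is all we need from the previous sections. We combine it with a classical consequence of the Hurewicz theorem \cite[Theorem II.5.2]{Brown}.

\begin{Hopf}
Let $n\geq2$ and let $N$ be a connected CW complex with $\pi_j(N)=0$ for $1<j<n$. Then there is an exact sequence
\[\pi_n(N)\longrightarrow\HH_n(N,\Z)\longrightarrow\HH_n(\pi_1(N),\Z)\longrightarrow0~,\]
in which the first arrow is the Hurewicz map.
\end{Hopf}

\begin{proof}[Proof of Theorem \ref{t:SpaceForms}]
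Realize $X=\Hyp^{p,q}$ as the quadric
\[\{x\in\R^{n+1}:\ -x_1^2-\dots-x_p^2+x_{p+1}^2+\dots+x_{n+1}^2=1\}~,\]
whose volume form at $x$ is $\det(x,\cdot,\dots,\cdot)$. Consider also the complex sphere
\[Q=\{w\in\C^{n+1}:\ w_1^2+\dots+w_{n+1}^2=1\}~.\]
It is diffeomorphic to the tangent bundle of $\Sph^n=Q\cap\R^{n+1}$ and deformation retracts onto $\Sph^n$. The $n$-form $\eta_w=\det(w,\cdot,\dots,\cdot)$ on $Q$ is invariant under $\SO(n+1,\C)$ and restricts to the volume form of $\Sph^n$. It is closed, being holomorphic of top degree.

Let $J$ be the linear map that multiplies the first $p$ coordinates by $i$. It sends $X$ into $Q$, conjugates $G$ into $\SO(n+1,\C)$, and satisfies
\[J^*\eta=i^p\,\vol_X~.\]
Let $\Gamma$ act on $Q$ through this conjugation and form the manifold
\[N=\Gamma\bs(Y\times Q)~.\]
The form $\eta$ descends to a closed form on $N$. The universal cover of $N$ is $Y\times Q$, which has the homotopy type of $\Sph^n$, and $\pi_1(N)=\Gamma$. By Hopf's theorem and \eqref{eq:Vanishing}, the group $\HH_n(N,\Z)$ is generated by the image of a sphere $\{y\}\times\Sph^n$. Hence all periods of $\eta$ on $N$ lie in $\Z\cdot\Vol(\Sph^n)$.

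The bundle $\Gamma\bs(X\times Y)\to M$ has contractible fibers. It therefore has a smooth section, that is, there is a smooth $\Gamma$-equivariant map $f:X\to Y$. The map $(f,J):X\to Y\times Q$ descends to a map $M\to N$, which pulls $\eta$ back to $i^p\,\vol_X$. So $i^p\,\Vol(M)$ is a period of $\eta$, and the first assertion follows. Since $\Vol(M)$ is a non-zero real number, $p$ must be even.

Finally, allow $\Gamma$ to have torsion. It is finitely generated, as it acts properly and cocompactly on a connected manifold. By Selberg's lemma \cite{Selberg}, it has a torsion-free subgroup of finite index. Passing to this subgroup multiplies the volume by the index, which gives the last two assertions.
\end{proof}

\section{Relation to earlier works}\label{s:Earlier}

\begin{itemize}
\item The statement of Theorem \ref{t:Volume}, the use of the two bundles $\pi$ and $\psi$, and the form $\omega_{G,H}$ are due to Tholozan \cite{Tholozan}. What differs here is the construction of $[\Gamma]$ and the proof of the formula. Since the form is the same, the computations of $\omega_{G,H}$ made in \cite{Tholozan} for other pairs $(G,H)$, and the consequences drawn from them, apply unchanged. We have not reproved those computations.

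\item The dimension of $\Gamma$ was first determined by Kulkarni \cite{Kulkarni} and Kobayashi \cite{Kobayashi}; see \cite[Section 2.3]{Morita} for the non-reductive case. These proofs, like the one in \cite{Tholozan}, read the answer in the corner of a spectral sequence. Proposition \ref{p:TopHomology} replaces this with one application of left exactness. Bounding the dimension of a group by embedding $\Z$ in a module with a short resolution is a known device in Gorenstein homological algebra, where such modules are called \emph{characteristic} (see \cite{BDT,KS}).

\item In \cite{Tholozan}, the rationality in Theorem \ref{t:SpaceForms} is deduced from the volume formula through the compact dual of $G/K$, Cartan's description of its cohomology, and Chern--Weil theory. That argument leaves an unspecified denominator. Section \ref{s:Quadric} needs none of these tools, and shows that the denominator is $1$ for torsion-free groups.

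\item Comparing $G/H$ with its compact dual inside the complexification goes back to Kobayashi and Ono \cite{KobayashiOno}. Volumes modulo periods are among the secondary invariants of flat bundles defined by Cheeger and Simons \cite{CheegerSimons}. Labourie used Chern--Simons theory to compute the volume of closed anti-de Sitter $3$-manifolds; see the account in \cite{TholozanCS}. In this language, Section \ref{s:Quadric} says that the secondary invariant vanishes because it comes from a homology group of $\Gamma$ that is zero.

\item Non-existence for odd $p$ was obtained independently by Morita \cite{Morita}, who also plays invariant forms against the dimension of $\Gamma$. Kassel, Morita and Tholozan \cite{KMT} have since proved a much stronger divisibility condition on $p$, using Adams' work on sphere bundles. We do not recover that result.
\end{itemize}

\end{document}
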